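\documentclass[12pt,reqno]{amsart}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\nc}[1]{|#1|_{C^{2}}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\quad}

\begin{document}
\title[Weak rate of the Euler scheme]
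{Euler scheme for SDEs driven\\ by fractional Brownian motions:\\
the weak rate by Gaussian interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le\'on, Liu and Tindel showed that the modified Euler scheme for equations
driven by a fractional Brownian motion with Hurst parameter $1/3<H<1/2$ has
weak rate $n^{1-4H+\ep}$. We give a short proof based on finite-dimensional
Gaussian vectors. It removes the $\ep$ and needs only two derivatives of the
test function. The schemes with $n$ and $2n$ steps are compared by
interpolating their covariance matrices. The required moments of the discrete
flow come from the Cauchy--Schwarz inequality and the negative correlation of
the increments.
\end{abstract}

\keywords{Fractional Brownian motion, rough differential equations, Euler
scheme, weak error, Gaussian interpolation, decoupling.}

\maketitle

\section{Introduction}

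Let $x$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst
parameter $\frac13<H<\frac12$. We study the approximation in law of the rough
differential equation
\begin{equation}\label{e.rde}
dy_t=V_0(y_t)\,dt+V(y_t)\,dx_t,\qquad y_0=a\in\RR^m,\qquad t\in[0,T],
\end{equation}
where $V_0$ and $V=(V_1,\dots,V_d)$ are vector fields on $\RR^m$. See
\cite{FH,FV} for the underlying theory.

In this range of $H$ a convergent scheme has to account for the second
iterated integrals of $x$, which are hard to simulate. One may replace them by
products of increments, as in \cite{DNT,FR}, or by their means. The second
choice is the modified Euler scheme of Hu, Liu and Nualart \cite{HLN}. With
$\Delta=T/n$, $t_k=k\Delta$ and $\delta x_{st}=x_t-x_s$, it is given by
$y^n_0=a$ and, for $t\in[t_k,t_{k+1}]$,
\begin{equation}\label{e.euler}
y^n_t=y^n_{t_k}+V_0(y^n_{t_k})(t-t_k)+V(y^n_{t_k})\,\delta x_{t_kt}
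+\frac12\sum_{j=1}^d\partial V_jV_j(y^n_{t_k})\,(t-t_k)^{2H}.
\end{equation}
Here $\partial V_jV_i$ is the Jacobian matrix of $V_j$ applied to $V_i$. Liu
and Tindel \cite{LT} found that the strong error has order $n^{1/2-2H}$. We
prove the following bound on the weak error.

\begin{theorem}\label{t.main}
Let $\frac13<H<\frac12$, $V_0\in C^2_b$ and $V\in C^4_b$. There is a constant
$C$ such that for all $f\in C^2_b(\RR^m)$, $t\in[0,T]$ and $n\ge1$,
\begin{equation}\label{e.main}
\big|\EE f(y^n_t)-\EE f(y_t)\big|\le\frac{C\,\nc{f}}{n^{4H-1}}.
\end{equation}
\end{theorem}

\noindent
This statement relates to earlier work as follows.

\begin{enumerate}[wide,labelindent=0pt,label=(\alph*)]
\setlength\itemsep{.05in}
\item Theorem \ref{t.main} contains the main theorem of Le\'on, Liu and Tindel
\cite[Theorem 1.1]{LLT}. Under the same assumptions on $H$, $V_0$ and $V$, they
obtain the rate $n^{1-4H+\ep}$ for $f\in C^4_b$. Their proof starts from the
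pathwise bounds on Malliavin derivatives of the scheme in \cite{LLT2}. It
extends the Cass--Litterer--Lyons estimate \cite{CLL} to a second-chaos
process, lifts the scheme to a rough path, and treats a five-term expansion of
$y-y^n$ by Malliavin calculus.

\item The weak rate is $n^{-1}$ for Brownian motion \cite{BT} and for fBm with
$H>1/2$ \cite{HLN}. Rough volatility models have different rates
\cite{FSW,Ga}. The exponent $4H-1$ also appears in the discretization of
expected signatures \cite{Hu}.

\item Aida and Naganuma \cite{AN} interpolate pathwise between $y$ and $y^n$.
They use \cite{CLL} to bound the Jacobians and obtain $L^p$ estimates for the
strong error.
\end{enumerate}

Our proof has two ingredients. The first is to compare $y^n$ with $y^{2n}$ at
the level of covariances. Both are values of one function of a Gaussian vector,
taken at two different covariance matrices. Along the segment joining these
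matrices, the derivative of the expectation involves just two derivatives of
the discrete flow. The correction term in \eqref{e.euler} completes the
diagonal of the resulting Hessian, so that a single formula describes all its
entries. The error is then an alternating sum of these entries, weighted by
covariances. Each diagonal sums to $O(\Delta^{2H-1})$, and the weights have
total mass $O(\Delta^{2H})$. The product is the rate in \eqref{e.main}.

The second ingredient gives the moments of the flow. For $H<1/2$ the increments
of $x$ can be built from independent variables, each of which enters at most
two increments. Hence, for functions $F_I$ of disjoint groups of increments,
\[
\EE\prod_I|F_I|\le\prod_I\big(\EE F_I^2\big)^{1/2}.
\]
This inequality takes the place of the Cameron--Martin translations and of
Borell's inequality in \cite{CLL,LLT}. We use no Malliavin calculus and no
result from \cite{CLL,LLT,LLT2,LT}. The equation \eqref{e.rde} enters only when
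we identify the limit of $y^n$.

The individual tools are known. Differentiation with respect to a covariance
is classical, and it is used for weak errors in \cite{FSW}. The inequality above
is a case of Finner's \cite{Fi}; see \cite{CDP} for Gaussian inequalities of
this kind. The construction of the increments behind it is a discrete analogue
of Takenaka's construction of fBm \cite{Ta}, and the signs of the covariances
are also exploited in \cite[Section 4.1]{LLT}. Our local estimate is Davie's
\cite{D}, written for flows as in \cite{Ba}. Bounding a Jacobian by counting the
intervals on which the noise is large is the idea of \cite{CLL}. Lemma
\ref{l.sew} is a variant of the discrete sewing estimates in \cite{LT}.

Section \ref{s.prel} collects the tools. Section \ref{s.int} bounds the moments
of the discrete flow, and Section \ref{s.weak} proves Theorem \ref{t.main}.

\begin{notation}
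The space $C^k_b$ consists of the $C^k$ functions that are bounded together
with their derivatives up to order $k$. We set
$\nc{g}=\sum_{i=0}^2\sup|\partial^ig|$, using operator norms, and write
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We fix $\ga\in(\frac13,H)$.
Constants $C$ depend only on $H,\ga,T,V_0,V$ and the dimensions, and constants
$C_p$ may also depend on $p$. The symbol $O(\Delta^\beta)$ denotes a random
variable whose $L^p$ norm is at most $C_p\Delta^\beta$ for every $p<\infty$. An
interval $I$ of integers has cardinality $\#I$ and length $|I|=\#I\cdot\Delta$.
For a $d\times d$ matrix $M$ we put $UM=\sum_{i,j}\partial V_jV_i\,M^{ij}$, so
that $U\in C^3_b$.
\end{notation}

\section{Preliminary results}\label{s.prel}

\subsection{The rough differential equation}

Let $x^{2}_{st}=\int_s^t\delta x_{su}\otimes dx_u$ be the second level of the
canonical lift of $x$. We recall two standard facts, which are needed only in
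Lemma \ref{l.conv}. See \cite[Chapter 15]{FV} for the first, and \cite{D},
\cite[Chapter 8]{FH} or \cite[Chapter 10]{FV} for the second.

\begin{proposition}\label{p.rough}
\emph{(i)} The iterated integrals of the piecewise linear interpolations of $x$
on $[s,t]$ converge to $x^2_{st}$ in $L^2$ as the mesh tends to $0$. Moreover
$\EE x^2_{st}=\frac12(t-s)^{2H}\Id$ and $\|x^2_{st}\|_p\le C_p(t-s)^{2H}$.

\noindent\emph{(ii)} The solution of \eqref{e.rde} satisfies, for
$0\le s\le t\le T$ and $p<\infty$,
\begin{equation}\label{e.davie}
\big\|\delta y_{st}-V_0(y_s)(t-s)-V(y_s)\delta x_{st}-U(y_s)x^2_{st}\big\|_p
\le C_p(t-s)^{3\ga}.
\end{equation}
In particular $\|\delta y_{st}\|_p\le C_p(t-s)^H$.
\end{proposition}

\subsection{Gaussian vectors}

We use hypercontractivity in the following form \cite[Chapter 5]{J}. If $F$ is
a polynomial of degree at most $r$ in jointly Gaussian variables, or an $L^2$
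limit of such polynomials, then $\|F\|_p\le(p-1)^{r/2}\|F\|_2$ for $p\ge2$.

Next, let $\xi^\theta$ be a centered Gaussian vector with covariance
$(1-\theta)\Sigma^0+\theta\Sigma^1$. If $F$ is $C^2$ and has polynomial growth
together with its first two derivatives, then for $0<\theta<1$
\begin{equation}\label{e.interp}
\frac{d}{d\theta}\EE F(\xi^\theta)
=\frac12\sum_{k,l}(\Sigma^1-\Sigma^0)_{kl}\,
\EE\,\partial_k\partial_lF(\xi^\theta).
\end{equation}
To see this, write $\xi^\theta=\sqrt{1-\theta}\,\xi^0+\sqrt\theta\,\xi^1$ with
$\xi^0,\xi^1$ independent, differentiate, and integrate by parts.

Our noise will be a centered Gaussian family $\zeta=(\zeta_k)_{0\le k<N}$ in
$\RR^d$ with $\EE[\zeta^i_k\zeta^j_l]=Q_{kl}\mathbf 1_{\{i=j\}}$, where
\begin{equation}\label{e.sign}
Q_{kl}\le0\quad\text{for }k\ne l,\qquad\text{and}\qquad
\sum_lQ_{kl}\ge0\quad\text{for all }k.
\end{equation}
These conditions imply
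\begin{equation}\label{e.row}
\sum_l|Q_{kl}|\le2Q_{kk}.
\end{equation}
They hold for $\zeta_k=\delta x_{s_ks_{k+1}}$ whenever
$0=s_0\le\dots\le s_N=t$. Indeed, the first follows from the concavity of
$s\mapsto s^{2H}$. For the second, note that
$2\,\EE[\delta x^1_{uv}\,x^1_t]=v^{2H}-u^{2H}+(t-u)^{2H}-(t-v)^{2H}\ge0$ when
$u\le v\le t$.

\begin{lemma}\label{l.dec}
Assume \eqref{e.sign}. Let $\cp$ be a family of disjoint sets of indices. For
$I\in\cp$ let $F_I$ be a real function of $(\zeta_k)_{k\in I}$ with finite
moments of all orders. Then
\begin{equation}\label{e.dec}
\EE\prod_{I\in\cp}|F_I|\le\prod_{I\in\cp}\|F_I\|_2 .
\end{equation}
If in addition the $F_I$ are centered, then
\begin{equation}\label{e.var}
\Big\|\sum_{I\in\cp}F_I\Big\|_2^2\le2\sum_{I\in\cp}\|F_I\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take independent centered Gaussian vectors $(w_{kl})_{k\le l}$ in $\RR^d$, with
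covariance $|Q_{kl}|\,\Id$ if $k<l$ and $(\sum_{l'}Q_{kl'})\,\Id$ if $k=l$. Put
$w_{lk}=-w_{kl}$ for $k<l$. Then $(\sum_lw_{kl})_k$ has the law of $\zeta$, and
in this representation each independent variable enters at most two of the
$F_I$.

Integrate out these variables one at a time. By the Cauchy--Schwarz inequality,
we get an upper bound by replacing each factor that contains the current
variable with its $L^2$ norm in that variable. This does not change the full
$L^2$ norm of the factor and creates no new dependence. After the last
integration we have \eqref{e.dec}.

For centered $F_I$, \eqref{e.dec} gives
$\EE\prod_I(1+\ep F_I)\le\prod_I(1+\ep^2\EE F_I^2)^{1/2}$. Comparing the terms
of order $\ep^2$, we find $\sum_{I\ne J}\EE[F_IF_J]\le\sum_I\EE F_I^2$, which is
\eqref{e.var}.
\end{proof}

\subsection{The scheme as a composition of maps}

We need a convex family of schemes containing \eqref{e.euler}.

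\begin{Def}\label{d.adm}
A pair $(Q,\tau)$, formed by a symmetric $N\times N$ matrix and a vector of
$\RR^N$, is \emph{admissible} if \eqref{e.sign} holds, $0\le\tau_k\le\Delta$
for all $k$, and $\sum_{k,l\in I}Q_{kl}\le|I|^{2H}$ for every interval $I$. Given
such a pair and the corresponding Gaussian family $\zeta$, we define random maps
of $\RR^m$ by
\begin{equation}\label{e.phi}
\phi_k=\id+V_0\,\tau_k+V\zeta_k+\frac12Q_{kk}\sum_{j=1}^d\partial V_jV_j,
\qquad
\phi_{kl}=\phi_{l-1}\circ\dots\circ\phi_k\quad(k<l).
\end{equation}
We set $\phi_{kl}=\id$ for $k\ge l$, and $z_k=\phi_{0k}(a)$.
\end{Def}

Admissibility is preserved by convex combinations, by restriction to an
interval of indices, and by appending steps with $\zeta_k=0$ and $\tau_k=0$. A
partition $0=s_0\le\dots\le s_N=t$ of mesh at most $\Delta$ defines an
admissible pair through $\zeta_k=\delta x_{s_ks_{k+1}}$ and
$\tau_k=s_{k+1}-s_k$. Repeated points are allowed, and give $\phi_k=\id$. For
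$s_k=t_k\wedge t$ we have $z_N=y^n_t$.

Write $[\phi]=1+\nc{\phi-\id}$. The chain rule gives
\begin{equation}\label{e.chain}
\nc{g\circ\phi}\le\nc{g}\,[\phi]^2 .
\end{equation}
Since $\psi\circ\phi-\id=(\psi-\id)\circ\phi+(\phi-\id)$, it follows that
$[\psi\circ\phi]\le[\psi][\phi]^2$. By induction,
\begin{equation}\label{e.comp}
[\psi_M\circ\dots\circ\psi_1]\le\prod_{i=1}^M[\psi_i]^2 .
\end{equation}

\section{Uniform integrability of the discrete flow}\label{s.int}

In this section we bound the moments of $\nc{\phi_{kl}-\id}$. We bisect the
time interval until the noise is small on each piece, and control the cost of
the bisections by Lemma~\ref{l.dec}.

Until Theorem \ref{t.flow} we fix an admissible pair with $N=2^L\le4n$. A
\emph{block} is a dyadic subinterval of $I_0=\{0,\dots,N-1\}$. The left and right
halves of a block $J$ are $J^-$ and $J^+$, and $\phi_J$ is the composition of the
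$\phi_k$ with $k\in J$. We set
\[
X_J=\sum_{k\in J}\zeta_k,\qquad
\XX_J=\sum_{k,l\in J,\ k<l}\zeta_k\otimes\zeta_l
+\frac12\sum_{k\in J}Q_{kk}\,\Id ,
\]
so that
\begin{equation}\label{e.chen}
X_J=X_{J^-}+X_{J^+},\qquad
\XX_J=\XX_{J^-}+\XX_{J^+}+X_{J^-}\otimes X_{J^+}.
\end{equation}
The size of the noise on a block $I$ is measured by
\[
W_I=|I|^H+\max_{\text{blocks }J\subset I}
\Big(\frac{|I|}{|J|}\Big)^{\ga}\big(|X_J|+|\XX_J|^{1/2}\big).
\]
Note that $W_I$ is a function of $(\zeta_k)_{k\in I}$.

\subsection{Estimates on a block}

\begin{lemma}\label{l.W}
For every block $I$ and every $p\ge1$ we have $\|W_I\|_p\le C\sqrt p\,|I|^H$.
\end{lemma}

\begin{proof}
By admissibility, $\|X_J\|_2\le C|J|^H$ and
$|\EE\XX_J|=\frac12|\EE[X_J\otimes X_J]|\le C|J|^{2H}$. By \eqref{e.chen},
$\XX_J-\EE\XX_J$ is the sum of the centered versions of
$X_{I^-}\otimes X_{I^+}$ over the blocks $I\subset J$ with $\#I\ge2$. Applying
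\eqref{e.var} to the $2^i$ blocks of length $2^{-i}|J|$, and using $H>1/4$, we
get
\[
\|\XX_J-\EE\XX_J\|_2\le C\sum_{i\ge0}2^{i/2}\,(2^{-i}|J|)^{2H}\le C|J|^{2H}.
\]
By hypercontractivity, $|X_J|+|\XX_J|^{1/2}$ has $L^p$ norm at most
$C\sqrt p\,|J|^H$. The $L^p$ norm of a maximum of $2^i$ variables is at most
$2^{i/p}$ times their largest $L^p$ norm. Therefore
\[
\|W_I\|_p\le C\sqrt p\,|I|^H\sum_{i\ge0}2^{i/p}\,2^{-(H-\ga)i}.
\]
This proves the claim for $p\ge2/(H-\ga)$, and hence for all $p\ge1$.
\end{proof}

\begin{lemma}\label{l.loc}
There is a constant $\al\in(0,1]$ such that $\nc{\phi_I-\id}\le CW_I$ whenever
$W_I\le\al$.
\end{lemma}

\begin{proof}
Suppose that $w=W_I\le1$ and $\#I=2^D$. For a block $J\subset I$ put
\[
R_J=\phi_J-\id-VX_J-U\XX_J .
\]
Let $r_i$ be the maximum of $\nc{R_J}$ over the blocks $J\subset I$ of length
$2^{-i}|I|$. On these blocks $|X_J|\le w_i$ and $|\XX_J|\le w_i^2$, where
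$w_i=2^{-\ga i}w$.

For a single step we have $R_{\{k\}}=V_0\tau_k$. Since
$2^D\Delta=|I|\le w^{1/H}\le w^2$, this gives $2^Dr_D\le Cw^2$.

Now let $|J|=2^{-i}|I|$ with $i<D$, and assume that $r_{i+1}\le w_{i+1}$. Write
$\phi_{J^-}=\id+g$, so that $\nc{g}\le Cw_i$. From
$\phi_J=\phi_{J^+}\circ\phi_{J^-}$ and \eqref{e.chen} we obtain
\[
R_J=R_{J^-}+R_{J^+}\circ\phi_{J^-}
+\big(V\circ\phi_{J^-}-V-\partial V\,(VX_{J^-})\big)X_{J^+}
+\big(U\circ\phi_{J^-}-U\big)\XX_{J^+}.
\]
Both $\partial^2V$ and $\partial U$ belong to $C^2_b$. Taylor's formula with
integral remainder, the Leibniz rule and \eqref{e.chain} thus yield
\[
\nc{V\circ\phi_{J^-}-V-\partial V\,g}\le Cw_i^2,\qquad
\nc{U\circ\phi_{J^-}-U}\le Cw_i .
\]
Moreover $\nc{g-VX_{J^-}}\le Cw_i^2+r_{i+1}$, and
$\nc{R_{J^+}\circ\phi_{J^-}}\le(1+Cw_i)r_{i+1}$ by \eqref{e.chain}. Hence
$r_i\le2(1+Cw_i)r_{i+1}+Cw_i^3$. As $w\le1$, there is a constant $K\ge1$ such
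that $2^Dr_D\le Kw^2$ and
\begin{equation}\label{e.rec}
2^ir_i\le(1+K2^{-\ga i})\,2^{i+1}r_{i+1}+K2^{(1-3\ga)i}w^2
\qquad\text{whenever }r_{i+1}\le w_{i+1}.
\end{equation}
Since $3\ga>1$, we may define $\al\in(0,1]$ by
\[
\frac1\al=K\Big(1+\sum_{i\ge0}2^{(1-3\ga)i}\Big)\prod_{i\ge0}(1+K2^{-\ga i}).
\]
Let $w\le\al$ and iterate \eqref{e.rec} downward from $i=D$. At each stage we
get $2^ir_i\le w^2/\al\le w$. In particular $r_i\le w_i$, which allows the next
stage. We end with $r_0\le w$, and so $\nc{\phi_I-\id}\le Cw$.
\end{proof}

\subsection{Integrability of the flow}

\begin{theorem}\label{t.flow}
For every admissible pair with $N\le2n$, all $0\le k\le l\le N$ and all
$p\ge1$,
\[
\big\|\,\nc{\phi_{kl}-\id}\big\|_p\le C_p\big((l-k)\Delta\big)^H .
\]
\end{theorem}

\begin{proof}
We may assume $k<l$. Restrict to $\{k,\dots,l-1\}$ and append trivial steps
until their number is a power of $2$. This at most doubles the length. It thus
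suffices to bound the $L^p$ norm of $\nc{\phi_{I_0}-\id}$ by $C_p|I_0|^H$ in the
setting above, where $|I_0|\le4T$. Put
\[
Y_I=\max(1,2W_I/\al),\qquad Z=\prod_{\text{blocks }I}Y_I .
\]

\step{Step 1: A pathwise bound.}
Starting from $I_0$, bisect the current block $I$ as long as $W_I>\al$ and
$\#I\ge2$. If $M$ blocks are bisected, this partitions $I_0$ into $M+1$ blocks.
Each bisected block has $Y_I\ge2$, so $2^M\le Z$.

Each block $I$ of the partition satisfies $[\phi_I]\le2^cY_I$, for a constant
$c>0$. This follows from Lemma \ref{l.loc} if $W_I\le\al$, and from
\eqref{e.phi} if $\#I=1$. By \eqref{e.comp},
\[
[\phi_{I_0}]\le\big(2^{c(M+1)}Z\big)^2\le4^cZ^{2c+2}.
\]
Using this bound when $W_{I_0}>\al$ and Lemma \ref{l.loc} otherwise, we get
\begin{equation}\label{e.path}
\nc{\phi_{I_0}-\id}\le C\,W_{I_0}\,Z^{2c+2}.
\end{equation}

\step{Step 2: Moments of $Z$.}
Let $\cd_j$ be the set of the $2^j$ blocks of length $2^{-j}|I_0|$. Put
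$p_j=2p(j+1)^2$, so that $\sum_{j\ge0}1/p_j\le1/p$. We apply H\"older's
inequality across the scales and \eqref{e.dec} within each scale:
\[
\|Z\|_p\le\prod_{j=0}^L\Big\|\prod_{I\in\cd_j}Y_I\Big\|_{p_j}
\le\prod_{j=0}^L\prod_{I\in\cd_j}\|Y_I\|_{2p_j}.
\]
Since $Y_I\ge1$, we have
$\|Y_I\|_{2p_j}\le\EE Y_I^{2p_j}\le1+\EE(2W_I/\al)^{2p_j}$. Lemma \ref{l.W} then
gives
\[
\log\|Z\|_p\le\sum_{j\ge0}2^j\big(C\sqrt{p_j}\,2^{-jH}\big)^{2p_j}.
\]
The right-hand side does not depend on $n$ or $(Q,\tau)$. It is finite, because
the quantity in parentheses is below $1/2$ for large $j$. The theorem now
follows from \eqref{e.path}, Lemma \ref{l.W} and the Cauchy--Schwarz
inequality.
\end{proof}

\section{Weak convergence}\label{s.weak}

We fix $t\in(0,T]$ and $f$ with $\nc{f}\le1$. After a lemma on weighted sums,
we compare $y^n_t$ with $y^{2n}_t$ and then identify the limit.

\subsection{Weighted sums}

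The sequences below consist of random tensors and are indexed by an interval of
at most $2n$ integers. They depend on $n$, $t$, an admissible pair and some
shifts of indices. The constants in the next definition are required to be
independent of all these parameters.

\begin{Def}
A sequence $(g_i)$ is \emph{regular} if, for all $p<\infty$ and all $i,i'$,
\[
\|g_i\|_p\le C_p,\qquad\|g_i-g_{i'}\|_p\le C_p\big(|i-i'|\Delta\big)^H .
\]
A sequence $(e_i)$ is \emph{negligible} if, for all $p<\infty$ and every
interval $I$,
\[
\Big\|\sum_{i\in I}e_i\Big\|_p\le
C_p\big((\#I)^{1/2}\Delta^H+\#I\,\Delta^{2H}\big).
\]
We write $g\approx g'$ when $g-g'$ is negligible.
\end{Def}

Products of regular sequences are regular, and a sequence whose terms are
$O(\Delta^{2H})$ is negligible. Since $H<1/2$, the full sum of a negligible
sequence satisfies
\begin{equation}\label{e.total}
\sum_ie_i=O(\Delta^{2H-1}).
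\end{equation}

\begin{lemma}\label{l.sew}
If $g$ is regular and $e$ is negligible, then $(g_ie_i)$ is negligible.
Consequently, if $g\approx g'$ and $h\approx h'$ are regular sequences, then
$gh\approx g'h'$.
\end{lemma}

\begin{proof}
Every interval is a disjoint union of intervals whose cardinalities are
distinct powers of $2$. We may therefore assume that $\#I$ is a power of $2$. For
a dyadic subinterval $J$ of $I$ put $g_J=g_{\min J}$ and
$S_J=\sum_{i\in J}e_i$. Successive bisections give
\[
\sum_{i\in I}g_ie_i=g_IS_I+\sum_{J\subset I,\ \#J\ge2}(g_{J^+}-g_{J^-})\,S_{J^+}.
\]
The term $g_IS_I$ obeys the required bound. By the Cauchy--Schwarz inequality,
the terms with $\#J=\mu$ have a total $L^p$ norm of at most
\[
C_p\,\frac{\#I}{\mu}\,(\mu\Delta)^H\big(\mu^{1/2}\Delta^H+\mu\Delta^{2H}\big)
=C_p\,\#I\,\Delta^{2H}\big(\mu^{H-1/2}+(\mu\Delta)^H\big).
\]
The sum of the last factor over the powers of two $\mu\le2n$ is bounded by a
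constant, since $H<1/2$. For the second claim, write
$gh-g'h'=(g-g')h+g'(h-h')$.
\end{proof}

\subsection{Derivatives along the scheme}

Given an admissible pair with $N\le2n$, we set, for $0\le k,l\le N$,
\[
\Phi_{kl}=\partial\phi_{kl}(z_k),\qquad
A_k=\partial(f\circ\phi_{kN})(z_k),\qquad
B_k=\partial^2(f\circ\phi_{kN})(z_k).
\]
Recall that $\Phi_{kl}=\Id$ when $k\ge l$. By Theorem \ref{t.flow} and
\eqref{e.chain}, these three quantities are $O(1)$. The next lemma says that
moving an index by one unit has a negligible effect.

\begin{lemma}\label{l.shift}
Let $\psi$ be one of $V_0$, $V_j$, $\partial V_j$. Fix integers $b,b'$ and put
$k=2i+b$, $l=2i+b'$. Let $i$ run over an interval on which the indices involved
lie in $\{0,\dots,N\}$. As sequences in $i$, the quantities $\psi(z_k)$, $A_k$,
$B_k$ and $\Phi_{kl}$ are regular, and
\[
\psi(z_{k+1})\approx\psi(z_k),\qquad A_{k+1}\approx A_k,\qquad
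B_{k+1}\approx B_k,\qquad\Phi_{k+1,l}\approx\Phi_{kl}\approx\Phi_{k,l+1}.
\]
The constants do not depend on $b$ or $b'$.
\end{lemma}

\begin{proof}
For $u\le v\le v'$ the chain rule gives
\begin{equation}\label{e.AB}
\Phi_{uv'}=\Phi_{vv'}\Phi_{uv},\qquad A_u=A_v\Phi_{uv},\qquad
B_u=B_v(\Phi_{uv}\,\cdot\,,\Phi_{uv}\,\cdot\,)+A_v\,\partial^2\phi_{uv}(z_u).
\end{equation}
By Theorem \ref{t.flow}, the variables $z_v-z_u$, $\Phi_{uv}-\Id$ and
$\partial^2\phi_{uv}(z_u)$ have $L^p$ norm at most $C_p((v-u)\Delta)^H$. This
proves the regularity statements; for $\Phi_{kl}$ with $k<l$, increase $l$ first
and then $k$. It also shows that every bounded Lipschitz function of $z_k$ is
regular.

Next, $(\zeta_{2i+b})_i$ is negligible by \eqref{e.var} and hypercontractivity,
since $Q_{kk}\le\Delta^{2H}$. From \eqref{e.phi} and Taylor's formula we have
\begin{align*}
\psi(z_{k+1})-\psi(z_k)&=\partial\psi(z_k)V(z_k)\zeta_k+O(\Delta^{2H}),\\
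\Phi_{k,k+1}-\Id&=\partial V(z_k)\zeta_k+O(\Delta^{2H}),\\
\partial^2\phi_k(z_k)&=\partial^2V(z_k)\zeta_k+O(\Delta^{2H}).
\end{align*}
All three sequences are negligible by Lemma \ref{l.sew}. Substituting the last
two into \eqref{e.AB} with $(u,v)=(k,k+1)$, and using Lemma \ref{l.sew} again,
we obtain $A_k\approx A_{k+1}$, $B_k\approx B_{k+1}$ and, if $k<l$,
$\Phi_{kl}\approx\Phi_{k+1,l}$. In the same way
$\Phi_{k,l+1}=\Phi_{l,l+1}\Phi_{kl}\approx\Phi_{kl}$ if $k\le l$. In the
remaining cases both matrices equal $\Id$.
\end{proof}

\subsection{Comparison of two consecutive grids}

\begin{proposition}\label{p.two}
We have $|\EE f(y^{2n}_t)-\EE f(y^n_t)|\le C\Delta^{4H-1}$.
\end{proposition}

\begin{proof}
Let $N=2\lceil t/\Delta\rceil$ and $s_k=(k\Delta/2)\wedge t$ for $0\le k\le N$.
For an integer $k$ put $\bar k=2\lfloor k/2\rfloor$.

\step{Step 1: Interpolation.}
Let $(Q^1,\tau^1)$ and $(Q^0,\tau^0)$ be the admissible pairs of the partitions
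\[
(s_0,s_1,s_2,s_3,s_4,\dots,s_{N-1},s_N)\qquad\text{and}\qquad
(s_0,s_2,s_2,s_4,s_4,\dots,s_N,s_N).
\]
The first yields $z_N=y^{2n}_t$ and the second yields $z_N=y^n_t$. One passes
from the first to the second by moving the $k$-th increment to position $\bar k$.
Thus, for arbitrary arrays $\ck$ and $\cl$,
\begin{equation}\label{e.push}
\sum_{k,l}Q^0_{kl}\ck_{kl}=\sum_{k,l}Q^1_{kl}\ck_{\bar k\bar l},\qquad
\sum_k\tau^0_k\cl_k=\sum_k\tau^1_k\cl_{\bar k}.
\end{equation}
For $\theta\in[0,1]$ the pair $(1-\theta)(Q^0,\tau^0)+\theta(Q^1,\tau^1)$ is
admissible. Let $\Psi(\theta)=\EE f(z_N)$ for this pair. The function $\Psi$ is
continuous, so it is enough to prove that $|\Psi'|\le C\Delta^{4H-1}$ on
$(0,1)$. From now on $z,\Phi,A,B$ refer to the pair with parameter $\theta$.

\step{Step 2: Computation of $\Psi'$.}
Regard $F=f(z_N)$ as a function of the variables $\zeta_k$, $Q_{kk}$ and
$\tau_k$. For fixed $N$ it is $C^2$, with derivatives of polynomial growth. The
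chain rule gives
\[
\frac{\partial F}{\partial\zeta^j_l}=A_{l+1}V_j(z_l),\qquad
\frac{\partial F}{\partial Q_{ll}}
=\frac12\sum_jA_{l+1}\,\partial V_jV_j(z_l),\qquad
\frac{\partial F}{\partial\tau_l}=A_{l+1}V_0(z_l)=:\cl_l .
\]
For $k\le l$ define $\ck_{kl}=\ck_{lk}$ by
\begin{equation}\label{e.K}
\ck_{kl}=\sum_{j=1}^d\Big[B_{l+1}\big(V_j(z_l),\Phi_{k+1,l+1}V_j(z_k)\big)
+A_{l+1}\,\partial V_j(z_l)\,\Phi_{k+1,l}V_j(z_k)\Big].
\end{equation}
Let us differentiate $A_{l+1}V_j(z_l)$ with respect to $\zeta^j_k$, where
$k\le l$. The map $\phi_{l+1,N}$ does not depend on $\zeta_k$. The derivative
of $z_v$ is $\Phi_{k+1,v}V_j(z_k)$ if $v>k$, and $0$ otherwise. After summing
over $j$, we get $\ck_{kl}$ when $k<l$. When $k=l$ we get only the first term of
\eqref{e.K}, and the missing term is exactly $2\,\partial F/\partial Q_{ll}$.
Hence, for all $k$ and $l$,
\[
\sum_{j=1}^d\frac{\partial^2F}{\partial\zeta^j_k\,\partial\zeta^j_l}
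+2\,\mathbf 1_{\{k=l\}}\frac{\partial F}{\partial Q_{ll}}=\ck_{kl}.
\]
We now apply \eqref{e.interp}, adding the terms due to the dependence of
$Q_{ll}$ and $\tau_l$ on $\theta$. In view of \eqref{e.push}, the result is
\begin{equation}\label{e.dPsi}
\Psi'(\theta)=\frac12\sum_{k,l}Q^1_{kl}\,
\EE\big[\ck_{kl}-\ck_{\bar k\bar l}\big]
+\sum_k\tau^1_k\,\EE\big[\cl_k-\cl_{\bar k}\big].
\end{equation}

\step{Step 3: Summation along diagonals.}
All the $\ck_{kl}$ and $\cl_k$ are $O(1)$. By \eqref{e.row}, the terms of
\eqref{e.dPsi} containing an index larger than $N-3$ therefore contribute at
most $C\Delta^{2H}$. All other steps have the same length $\Delta/2$. For them
$\tau^1_k=\Delta/2$ and, by stationarity, $Q^1_{kl}=Q^1_{0,|l-k|}$.

By symmetry we need only consider the pairs $k\le l\le N-3$ in the first sum.
Group them according to $\nu=l-k\ge0$ and $b=k-\bar k\in\{0,1\}$. Within one
group,
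\[
(k,l)=(2i+b,\,2i+b+\nu),\qquad
(\bar k,\bar l)=(2i,\,2i+\overline{b+\nu}),
\]
where $i$ runs over an interval. Every factor in \eqref{e.K} is a regular
sequence in $i$, and passing from $(k,l)$ to $(\bar k,\bar l)$ moves each of its
indices by at most one unit. Lemmas \ref{l.shift} and \ref{l.sew} give
$\ck_{kl}\approx\ck_{\bar k\bar l}$, uniformly in $\nu$ and $b$. By
\eqref{e.total}, the group contributes at most $C|Q^1_{0\nu}|\Delta^{2H-1}$.

In the second sum only odd $k$ matter, and $\cl_{2i+1}\approx\cl_{2i}$ for the
same reason. Its contribution is thus at most $C\Delta\cdot\Delta^{2H-1}$. Using
\eqref{e.row} once more, and $2H>4H-1$, we conclude that
\[
|\Psi'(\theta)|\le C\Delta^{2H-1}\sum_\nu|Q^1_{0\nu}|+C\Delta^{2H}
\le C\Delta^{4H-1}.\qedhere
\]
\end{proof}

\subsection{The weak rate}

It remains to identify the limit of $y^n_t$. Sharper statements are proved in
\cite{LT,AN}, but the one we need follows quickly from the estimates above.

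\begin{lemma}\label{l.conv}
We have $y^n_t\to y_t$ in $L^1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Take the admissible pair of the partition $s_k=t_k\wedge t$, with
$N=\lceil t/\Delta\rceil$. Put $\hat y_k=y_{s_k}$ and
$q_k=x^2_{s_ks_{k+1}}-\EE x^2_{s_ks_{k+1}}$. By Proposition \ref{p.rough},
\[
\hat y_{k+1}-\phi_k(\hat y_k)=U(\hat y_k)q_k+O(\Delta^{3\ga}),\qquad
q_k=O(\Delta^{2H}).
\]
A telescoping sum, Taylor's formula and Theorem \ref{t.flow} then give
\[
y_t-y^n_t=\sum_{k<N}\big[\phi_{k+1,N}(\hat y_{k+1})
-\phi_{k+1,N}(\phi_k(\hat y_k))\big]
=\sum_{k<N}g_kq_k+O(\Delta^{3\ga-1}),
\]
where $g_k=\partial\phi_{k+1,N}(\hat y_{k+1})\,U(\hat y_k)$.

The sequence $g$ is regular. This follows from Theorem \ref{t.flow}, the bound
$\|\delta y_{uv}\|_p\le C_p(v-u)^H$, and the identity
$\partial\phi_{kN}(\hat y_k)
=\partial\phi_{lN}(\phi_{kl}(\hat y_k))\,\partial\phi_{kl}(\hat y_k)$ for
$k\le l$.

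By Proposition \ref{p.rough}(i), $q_k$ is an $L^2$ limit of centered quadratic
polynomials in the increments of $x$ inside $[s_k,s_{k+1}]$. Apply \eqref{e.var}
to these polynomials, pass to the limit, and use hypercontractivity. This gives
$\|\sum_{k\in I}q_k\|_p\le C_p(\#I)^{1/2}\Delta^{2H}$, so $\Delta^{-H}q$ is
negligible. Lemma \ref{l.sew} and \eqref{e.total} now yield
$\sum_kg_kq_k=O(\Delta^{3H-1})$. Hence $y_t-y^n_t=O(\Delta^{3\ga-1})$, which
tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The case $t=0$ is trivial, and by homogeneity we may assume $\nc{f}\le1$. By
Lemma \ref{l.conv} and Proposition \ref{p.two},
\[
\big|\EE f(y_t)-\EE f(y^n_t)\big|
\le\sum_{j\ge0}\big|\EE f(y^{2^{j+1}n}_t)-\EE f(y^{2^jn}_t)\big|
\le C\sum_{j\ge0}\Big(\frac{T}{2^jn}\Big)^{4H-1}\le\frac{C}{n^{4H-1}}.\qedhere
\]
\end{proof}

\end{document}
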